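\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage{fullpage}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\LOCAL}{\textsf{LOCAL}}
\DeclareMathOperator{\polylog}{polylog}
\DeclareMathOperator{\defi}{def}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\wt}{wt}

\title{The Locality of Approximate Matching on Regular Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{locality} of a graph problem is the number of rounds needed to solve it
in the \LOCAL{} model. On general graphs, the locality of $(1-\eps)$-approximate
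maximum matching grows with the size of the graph~\cite{KMW16}, but on $d$-regular
graphs it is bounded by a function of $\eps$.

\smallskip

Khoury, Purohit, Schild, and Wang~\cite{KPSW25} showed that on $d$-regular graphs
$O(\eps^{-5}\log(1/\eps))$ rounds always suffice, that $O(\log(1/\eps))$ rounds
suffice when $d>\eps^{-10^5}$, and that $\Omega(1/(\eps d))$ rounds are necessary,
even if the graph is bipartite. At $\eps\approx 1/d$ these bounds leave an
exponential gap.

\smallskip

We prove that on $d$-regular bipartite graphs their lower bound is tight up to
polylogarithmic factors: for \emph{all} $d$ and $\eps$ there is a randomized
algorithm taking $(1+1/(\eps d))\polylog(1/\eps)$ rounds.

\smallskip

We also prove that nonbipartite regular graphs behave differently, and have a
sharp threshold at $\eps=1/d$. For every fixed $\gamma\in(0,1)$ and large $d$,
error $(1+\gamma)/d$ can be achieved in $\polylog d$ rounds, whereas error
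$\eps\le(1-\gamma)/d$ requires $\Omega(1/\eps)$ rounds.
\end{abstract}

\section{Introduction}

In the \LOCAL{} model~\cite{Lin92} the vertices of a graph have unique identifiers
and private random bits. They exchange messages of unbounded size with their
neighbors in synchronous rounds, and local computation is free. Matching problems
have long been a testing ground for this model, and there has been recent progress
on maximal matching~\cite{KS25}, approximate maximum matching~\cite{Dav26}, and
edge-coloring~\cite{BBN26}. The price of \emph{high accuracy} is less well
understood.

\medskip

We study this price on simple $d$-regular graphs with $n$ vertices. An algorithm
has \emph{error} $\eps$ if it outputs a matching whose expected size is at least
$1-\eps$ times the maximum. Regular graphs isolate the cost of \emph{rounding}.
Weight $1/d$ on every edge is an optimal fractional matching, so the lower bound
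of Kuhn, Moscibroda, and Wattenhofer~\cite{KMW16}, which already holds for
fractional matchings, does not apply to them.

Table~\ref{tab:history} summarizes what is known. Khoury, Purohit, Schild, and
Wang~\cite{KPSW25} gave the first bounds that depend on neither $n$ nor $d$. They
determined the locality to be $\Theta(\log(1/\eps))$ when $d>\eps^{-10^5}$, and
proved a lower bound of $\Omega(1/(\eps d))$ for $\eps=O(1/d)$. In the latter
range the known upper bounds do not improve with $d$ at all. For example, at
$\eps=2/d$ the best bounds are $\tilde O(d)$ on bipartite graphs, by rounding
along paths~\cite{Fis20,AKO18}, and $\tilde O(d^3)$ on nonbipartite
graphs~\cite{Har19}, while the lower bounds are only logarithmic in~$d$.

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|l|l|}
\multicolumn{3}{l}{\textsc{Approximate Matching in $d$-Regular Bipartite Graphs}}\\
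\multicolumn{1}{l}{\textsc{Source}} & \multicolumn{1}{l}{\textsc{Rounds}} &
\multicolumn{1}{l}{\textsc{Notes}}\\\hline
Path rounding~\cite{Fis20,AKO18} & $\eps^{-1}\polylog(d/\eps)$ & \\\hline
Khoury et al.\hfill 2025 & $\Omega(1/(\eps d))$ & $\eps=O(1/d)$\\\hline
\textbf{This work} & $(1+1/(\eps d))\polylog(1/\eps)$ & All $d$ and $\eps$\\\hline\hline
\multicolumn{3}{l}{\ }\\
\multicolumn{3}{l}{\textsc{Approximate Matching in Arbitrary $d$-Regular Graphs}}\\\hline
Harris\hfill 2019 & $\tilde O(\eps^{-3}\log d)+\polylog(1/\eps,\log\log n)$ &
Regularity not needed\\\hline
Khoury et al.\hfill 2025 & $O(\eps^{-5}\log(1/\eps))$ & All $d$\\
 & $\Theta(\log(1/\eps))$ & $d>\eps^{-10^5}$\\\hline
\textbf{This work} & $\polylog d$ & $\eps=(1+O(1/\log d))/d$\\
 & $\Omega(1/\eps-d)-O(1)$ & $\eps<1/d$\\\hline\hline
\end{tabular}
\caption{Randomized locality of $(1-\eps)$-approximate matching on regular graphs.
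The first row follows from the technique of the cited papers; it is
Lemma~\ref{lem:round} with $M=\emptyset$.}
\label{tab:history}
\end{table}

\subsection{New Results}

We determine the locality on regular bipartite graphs up to polylogarithmic
factors. On general regular graphs we find, to within a factor $1+o(1)$, the error
at which the locality jumps from polylogarithmic to polynomial.

\begin{enumerate}[(i)]
\item On $d$-regular bipartite graphs, error $\eps$ can be achieved in
$(1+1/(\eps d))\polylog(1/\eps)$ rounds. The vertices need not know the
bipartition.
\item On any $d$-regular graph, $\polylog d$ rounds suffice to leave only
$(1+O(1/\log d))n/d$ vertices unmatched.
\item For $d\ge3$, every $T$-round algorithm for $d$-regular graphs has error at
least $1/(d+O(T+1))$.
\end{enumerate}

Bound (i) matches the lower bound of~\cite{KPSW25} up to the factor
$\polylog(1/\eps)$, and (iii) shows that (i) fails without bipartiteness. By (ii)
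and (iii), the optimal error on general regular graphs stays at $(1+o(1))/d$ as
the number of rounds ranges from $\polylog d$ to $o(d)$. The upper bounds also
hold with high probability, and hold deterministically at the cost of a
$\polylog n$ factor. The exponents of our logarithms are large, and we have not
tried to reduce them.

\medskip

Both algorithms are based on a version of the R\"odl nibble~\cite{Rod85} that
loses almost no fractional weight. A nibble matches a sparse random set of edges,
rescales the fractional matching on the remaining vertices, and repeats. Each step
leaves random errors in the vertex constraints, of relative size about $d^{-1/2}$
or more, which is far more than we can afford. We cancel these errors by shifting
weight along short alternating \emph{detours}. A dichotomy shows that enough
detours exist. Either there are short cycles, around which an error cancels
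exactly, or random walks spread so quickly that independent errors cancel each
other. The few errors that have no detour are stored in a \emph{reserve} of
augmenting walks. In the end we have an almost perfect fractional matching within
$\ell_1$-distance $\tilde O(n/d)$ of an integral one, and only this small
difference remains to be rounded.

Rerouting along short cycles is familiar from short cycle
decompositions~\cite{CGPSSW18} and low-congestion cycle covers~\cite{PY19}, where
the cycle lengths depend on $n$. The proof of our dichotomy adapts Janzer's
counting argument for rainbow cycles~\cite{Jan20}; see~\cite{JS24,KLLT24} for
degree-weighted versions of it.

\subsection{Organization}

Detours are constructed in Section~\ref{sect:detours} and the nibble is analyzed
in Section~\ref{sect:nibble}. Sections~\ref{sect:bipartite}
and~\ref{sect:nonbipartite} apply it to bipartite and nonbipartite graphs. The
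lower bound (iii) is proved in Appendix~\ref{sect:lower}, and
Appendix~\ref{sect:whp} gives the high probability and deterministic versions.

\section{Detours}\label{sect:detours}

Throughout, $G=(V,E)$ is simple and $d$-regular with $d\ge2$, and
$k\ge C_0\log_2 d$ is an even integer, where $C_0$ is a sufficiently large
constant. Constants hidden in $O(\cdot)$ during the analysis of the nibble do not
depend on $C_0$. We write $\norm{\cdot}$ for the $\ell_1$ norm and identify a
matching with its indicator vector. For $f\in\mathbb{R}^E$ let
$\partial f(v)=\sum_{e\ni v}f(e)$. A \emph{fractional matching} is a vector
$y\ge0$ with $\partial y\le1$, and its \emph{deficiency} is
$\defi(y)=n-2\norm{y}$. For a walk $p$ with edges $e_1,e_2,\ldots$ let
\[
\chi(p)=\one_{e_1}-\one_{e_2}+\one_{e_3}-\cdots.
\]
If $p$ goes from $a$ to $b$, then $\partial\chi(p)$ is $\one_a+\one_b$ when $p$ has
odd length and $\one_a-\one_b$ when it has even length. We use the Chernoff bound
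in the following form: a sum of independent variables in $[0,m]$ with mean at most
$s/6$ is at least $s$ with probability at most $2^{-s/m}$.

\medskip

Fix $U\subseteq V$ and a fractional matching $z$ of $G[U]$ with $z\le\lambda$,
where $\lambda\ge1/d$. All walks in this section use only edges in the support of
$z$. A \emph{link} is a walk $p=(a,u,v,b)$, considered up to reversal. Its
\emph{center} is $c(p)=uv$, its \emph{ends} are $a$ and $b$, and its weight is
$\omega(p)=z(au)z(vb)$. The links with a given center have total weight at
most~$1$.

A \emph{detour} $D$ for $p$ is either a walk from $a$ to $b$ of odd length at most
$6k$, or a pair of walks of length $3k$ starting at $a$ and at $b$. In the second
case the last vertices of the two walks are the \emph{loose ends} of $D$, and
$\chi(D)$ is the sum of their two vectors. In both cases
$\partial(\chi(p)-\chi(D))$ counts the loose ends at each vertex.

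\begin{theorem}\label{thm:detours}
Let $Q$ be a positive integer. In $O(k^3)$ rounds one can deterministically
compute, for every link $p$, a measure $\mu_p$ of total mass at most $1$ on the
detours for $p$, with the following properties. Call $p$ \emph{bad} if the total
mass of $\mu_p$ is less than $1/2$.
\begin{enumerate}
\item $\sum_{p\text{ bad}}z(c(p))\,\omega(p)=O(k^3Q^2\lambda|U|)$.\label{d:bad}
\item If $x$ is not an end of $p$, the detours visiting $x$ have $\mu_p$-measure
at most $3/Q$.\label{d:visit}
\item For every vertex $x$, the $\mu_p$-integral of the number of loose ends at
$x$ is at most $2^{1-k}$.\label{d:loose}
\item Let $L_c(e)=\sum_{p:\,c(p)=c}\omega(p)\int(\text{number of times $D$
traverses $e$})\,d\mu_p(D)$. For all $c$ and $e$,\label{d:load}
\[
L_c(e)\le\frac{18k}{Q}\,z(e)\qquad\text{and}\qquad
\sum_{c'}z(c')L_{c'}(e)\le18k\,z(e).
\]
\end{enumerate}
\end{theorem}

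We need two lemmas. The first is the standard doubling procedure for fractional
packing; see, e.g.,~\cite{FGK17}.

\begin{lemma}\label{lem:doubling}
Consider a hypergraph whose elements have positive capacities and lie in at most
$H$ hyperedges each. Given weights on the hyperedges, call an element
\emph{saturated} if the hyperedges containing it weigh at least half its capacity.
In $\lceil\log_2H\rceil$ parallel iterations one can find weights that respect all
capacities and for which every hyperedge has a saturated element.
\end{lemma}

\begin{proof}
Start each hyperedge at $1/H$ times the least capacity of its elements. In each
iteration, double every hyperedge that has no saturated element. No capacity is
ever exceeded. A hyperedge that is doubled in every iteration saturates an element
by itself.
\end{proof}

For the second lemma, take a multigraph on $N$ nodes whose edges have colors and
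positive weights. Regard each edge, including each loop, as two opposite arcs. Let
$W_c(x,y)$ be the weight of the arcs of color $c$ from $x$ to $y$, and let
$W=\sum_cW_c$. Put
\[
\tau=16k^2\lambda,\qquad \Gamma(x)=\tau+\sum_yW(x,y),\qquad
P(x,y)=W(x,y)/\Gamma(x).
\]
Thus $P$ is a random walk that \emph{dies} at $x$ with probability
$\tau/\Gamma(x)$. A walk is \emph{rainbow} if its arcs have distinct colors.

\begin{lemma}\label{lem:trace}
Suppose every $W_c$ has row sums at most $2\lambda$, and there is no rainbow
closed walk of length $2,4,\ldots,$ or $2k$. Then
$\sum_{x,y}\Gamma(x)P^k(x,y)^2/\Gamma(y)\le4^{-k}N$.
\end{lemma}

\begin{proof}
Regard $\Gamma$ as a diagonal matrix, and define the symmetric matrices
$A_c=\Gamma^{-1/2}W_c\Gamma^{-1/2}$ and $A=\sum_cA_c$. The sum to be bounded is
$\tr A^{2k}$. The matrix $\sum_cA_c^2$ is similar to $\sum_c(\Gamma^{-1}W_c)^2$,
which is nonnegative with row sums at most $2\lambda/\tau=1/(8k^2)$. Its
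eigenvalues are therefore at most $1/(8k^2)$.

Let $1\le j\le k$. Every closed walk of length $2j$ has two positions of the same
color. Hence $\tr A^{2j}$ is at most a sum of $\binom{2j}{2}\le2k^2$ terms of the
form $\sum_c\tr(A_cA^sA_cA^t)$ with $s+t=2j-2$. Work in an orthonormal eigenbasis
of $A$, with eigenvalues $\nu_i$. The weighted AM--GM inequality and the symmetry
of $A_c$ give
\[
\tr(A_cA^sA_cA^t)=\sum_{i,i'}\nu_i^s\nu_{i'}^t(A_c)_{ii'}^2
\le\sum_{i,i'}\nu_i^{2j-2}(A_c)_{ii'}^2=\tr(A_c^2A^{2j-2}).
\]
Since $A^{2j-2}$ is positive semidefinite, summing over $c$ and over positions
yields $\tr A^{2j}\le\frac14\tr A^{2j-2}$. Finally, $\tr A^0=N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:detours}]
We describe a random experiment and then average over it.

\paragraph{The experiment.}
Put each edge $c$ in a set $S$ independently with probability $z(c)/Q$, and give
each $x\in U$ an independent uniform label $l(x)\in[Q]$. Form a multigraph on the
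$N=Q|U|$ nodes $U\times[Q]$. Each link $p=(a,u,v,b)$ with $c(p)\in S$ becomes an
edge of weight $\omega(p)$ and color $c(p)$ between $(a,l(b))$ and $(b,l(a))$. At
a node $(x,j)$, color $uv$ has weight at most $z(xu)+z(xv)\le2\lambda$, and all
colors together have weight at most $d$. The unordered pair $\{l(x),j\}$ is the
same for all nodes $(x,j)$ of a connected component. In particular, a component
has at most one node for each vertex $x$.

Apply Lemma~\ref{lem:doubling} with the links as elements, $\omega$ as capacities,
and the rainbow closed walks of even length at most $2k$ as hyperedges. Each link
$p$ with center in $S$ now tries to choose a detour.
\begin{description}
\item[Saturated links.] Choose a closed walk through $p$ with probability
proportional to its weight. The rest of this walk, read in $G$, is the detour.
\item[Unsaturated links.] The multigraph of unsaturated links satisfies the
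hypotheses of Lemma~\ref{lem:trace}; let $P$ and $\Gamma$ refer to it. Run
independent $k$-step walks with transition matrix $P$ from the two nodes of $p$.
They form the detour, unless one of them dies, uses color $c(p)$, or leads from a
node $x$ to a node $y$ with $P^k(x,y)>2^{-k}$. In those cases no detour is chosen.
\end{description}
Let $\mu_p(D)$ be the probability that $p$ chooses $D$, conditioned on
$c(p)\in S$. A link lies on $d^{O(k)}$ hyperedges, so the packing takes $O(k^2)$
iterations of $O(k)$ rounds. Thus $\mu_p$ is determined by the
$O(k^3)$-neighborhood of $p$, and can be computed by enumerating the outcomes of
the experiment there.

\paragraph{Property~\ref{d:bad}.}
Fix $S$ and $l$, and give the two walks of each unsaturated link $p$ weight
$\omega(p)$. The weight starting at a node $x$ is at most $\Gamma(x)$. Since
$\sum_x\Gamma(x)P(x,y)\le\Gamma(y)$, the same bound holds after every step. So
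weight at most $\tau N$ dies in each step. By Lemma~\ref{lem:trace}, the weight
rejected because $P^k(x,y)>2^{-k}$ is at most
\[
2^k\sum_{x,y}\Gamma(x)P^k(x,y)^2\le2^{-k}(d+\tau)N\le\tau N.
\]
Each link is rejected for using its own color with probability at most
$2k\cdot2\lambda/\tau\le1/4$. A bad link is therefore rejected for one of the
other two reasons with probability at least $1/4$, given $c(p)\in S$. Averaging
over $S$ and $l$,
\[
\frac14\sum_{p\text{ bad}}\frac{z(c(p))}{Q}\,\omega(p)\le(k+1)\tau Q|U|.
\]

\paragraph{Properties~\ref{d:visit} and~\ref{d:loose}.}
A detour for $p=(a,u,v,b)$ never uses color $c(p)$. It can visit $x$ only if
$l(x)\in\{l(a),l(b)\}$ or $x$ lies on an edge of $S\setminus\{c(p)\}$. For
$x\notin\{a,b\}$ this has probability at most $2/Q+1/Q$. Given $S$ and $l$, each
of the two random walks is accepted and ends at the node for $x$ with probability
at most $2^{-k}$.

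\paragraph{Property~\ref{d:load}.}
Fix $S$ and $l$, and give the detour of each $p$ weight $\omega(p)$. The expected
weight traversing a link $p'$ is at most $2\cdot2k\cdot\omega(p')$ from saturated
links, by the capacity constraint. It is at most $2k\,\omega(p')$ from unsaturated
links, since each arc of $p'$ carries at most $\omega(p')$ per step. Let $J_c(e)$
be the total weight of the links with center $c$, each counted as many times as it
traverses $e$. An edge can occur as the center, or as an outer edge attached at
either of its endpoints, so $\sum_cz(c)J_c(e)\le3z(e)$. Hence the expected weight
of all detours on $e$ is
\[
\sum_c\frac{z(c)}QL_c(e)\le6k\,\E\sum_{c\in S}J_c(e)\le\frac{18k}Q\,z(e).
\]
Detours of links with center $c$ use only colors in $S\setminus\{c\}$, a set that
is independent of the event $c\in S$. So the same computation bounds $L_c(e)$ by
$18kz(e)/Q$.
\end{proof}

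\section{The Nibble}\label{sect:nibble}

The algorithm runs in phases $t=0,1,\ldots,t^*-1$, with parameters
\[
\theta=k^{-3},\qquad\sigma=k^{-13},\qquad Q=k^{14},\qquad
\rho=\sigma\theta^2=k^{-19},\qquad\lambda_t=e^{\rho t+1/k}/d.
\]
Here $t^*$ is the least $t\ge0$ with $\lambda_t>k^{-80}$. Note that
$t^*\le k^{20}$, and that $\lambda_{t^*}\le2k^{-80}$ if $t^*>0$.

A \emph{state} consists of a matching $M$ with set of free vertices $U$, a vector
$z\ge0$ on the edges of $G[U]$, and a \emph{reserve} $\R$. The reserve is a finite
collection of nonnegatively weighted walks, of total weight $\norm{\R}$. Each walk
has odd length, has both ends in $U$, and has its even-numbered edges in $M$. Let
$r(x)$ be the total weight of walk ends at $x$. The \emph{load} of $x\in U$ is
$\partial z(x)+r(x)$, and its \emph{slack} is $1$ minus its load. The \emph{usage}
of $e\in M$ is the total weight of its occurrences as an even-numbered edge. The
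state is \emph{valid at time $t$} if $z\le\lambda_t$, all loads are at most $1$,
all usages are at most $1/2$, and all walks have length at most $4t+1$. In that
case
\begin{equation}\label{eq:y}
y=M+z+\sum_{p\in\R}\wt(p)\chi(p)
\end{equation}
is a fractional matching, $\defi(y)$ is the total slack, and
$\norm{y-M}\le(4t+1)|U|/2$. Initially $M$ and $\R$ are empty and $z\equiv1/d$.

\begin{theorem}\label{thm:nibble}
In $k^{O(1)}$ rounds one can compute a state that is valid at time $t^*$ and
satisfies
\[
\E\defi(y)\le2^{-k/4}n,\qquad\E\norm{\R}=O(k^{51}n/d),\qquad
\lambda_{t^*}\E|U|\le(1+O(1/k))\,n/d.
\]
In particular, $\E|U|=O(k^{80}n/d)$ and $\E\norm{y-M}=O(k^{100}n/d)$.
\end{theorem}

Phase $t$ has six steps. Within it, $\lambda$ means $\lambda_t$ and ``edge'' means
an edge in the support of $z$ at the start of the phase.

\paragraph{Step 1: Make a deposit.}
Apply Theorem~\ref{thm:detours} to $z$. Let $B(e)$ be the sum of
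$z(c(p))\omega(p)$ over all traversals of $e$ by bad links $p$. Put
\[
w=\min\{z,32B\},\qquad z_1=z-w,\qquad h=\partial z_1.
\]
A vertex $u\in U$ is \emph{eligible} if $h(u)\ge7/8$.

\paragraph{Step 2: Sample vertices.}
Put each eligible vertex in $X_0$ independently with probability $\theta$. Let $X$
consist of those $u\in X_0$ with $\sum_{v\in X_0}z_1(uv)\le1/4$. For $u\in X$ let
$m(u)=\sum_{a\notin X}z_1(ua)\ge1/2$, and define a probability distribution on
$U\setminus X$ by
\[
s_u(a)=z_1(ua)/m(u)\le2z(ua)\le2\lambda.
\]
An edge $c=uv$ is \emph{inner} if $u,v\in X$. For each inner edge choose a
coupling $\pi_c$ of $s_u$ and $s_v$ with $\pi_c(a,a)=0$ and
$\pi_c(a,b)\le2s_u(a)s_v(b)$.\footnote{Start from the product measure. For each
$x$, draw $(a,b)$ from the product measure conditioned on $a,b,x$ being distinct,
an event of probability at least $1/2$. Remove mass $s_u(x)s_v(x)$ from each of
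$(x,x)$ and $(a,b)$, and add it to each of $(x,b)$ and $(a,x)$. Averaged over the
draws, this preserves the marginals, clears the diagonal, and multiplies every
other entry by $1\pm O(\lambda)$.} We regard $\pi_c$ as a distribution on links
$p=(a,u,v,b)$, so that $\pi_c(p)\le8\omega(p)$.

\paragraph{Step 3: Sample edges.}
Mark each inner edge $c$ independently with probability $\sigma z_1(c)$. Let $M'$
be the set of marked edges that meet no other marked edge. An edge \emph{survives}
if $M'$ covers neither of its endpoints. For an inner edge $c=uv$, let $\iota_c$
be the probability, given $X$, that no other edge meeting $c$ is marked. Define
\begin{align*}
\alpha_c&=h(u)+h(v)-1, &
\kappa_c&=\frac{1-\sigma\alpha_c\iota_c}{\Pr[c\text{ survives}\mid X]},\\
g'_c&=z_1(c)\bigl(\kappa_c\one[c\text{ survives}]-1\bigr), &
g_c&=\alpha_c\one[c\in M']+g'_c.
\end{align*}
The choice of $\kappa_c$ makes $\E[g_c\mid X]=0$. Both $\iota_c$ and
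$\Pr[c\text{ survives}\mid X]$ are at least $1-2\sigma$. Hence
$|\kappa_c-1|\le3\sigma$, $|g'_c|\le z_1(c)$, and $|g_c|\le1$.

\paragraph{Step 4: Rebalance.}
Let $p$ be a link in the support of some $\pi_c$ that is not bad. If the detours
avoiding $X$ have $\mu_p$-measure at least $1/4$, let $f_p$ be the mean of
$\chi(D)$ under $\mu_p$ conditioned on avoiding $X$. Otherwise $p$ is
\emph{blocked} and $f_p=0$. Let $z^\circ$ equal $z_1$ on edges meeting $X$ and $z$
on all other edges. With $c$ ranging over inner edges, replace $z$ by
\begin{equation}\label{eq:zstar}
z^*=z^\circ+\sum_cg_c\Bigl(-\sum_p\pi_c(p)\chi(p)
+\sum_{p\text{ not bad}}\pi_c(p)f_p\Bigr).
\end{equation}
Insert two kinds of walks into $\R$. For $c\in M'$, insert each bad link $p$ with
center $c$, with weight $\alpha_c\pi_c(p)$. Insert each edge $e$ meeting $X$ as a
one-edge walk, with weight
\[
w'(e)=w(e)+\sum_cg'_c\sum_{p\text{ bad}}\pi_c(p)\chi(p)(e).
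\]

\paragraph{Step 5: Extend.}
Add $M'$ to $M$ and discard $z^*(e)$ for every edge $e$ that does not survive.
Whenever a walk has an end at $u$ with $uv\in M'$, extend it from $u$ to $v$ and
then to a vertex drawn from $s_v$. The two ends are treated independently, and the
weight of the walk is divided among all outcomes in proportion to their
probabilities.

\paragraph{Step 6: Clean up.}
Every surviving edge satisfies $z^*(e)=F_e\,z^\circ(e)$, where
\[
F_e=\begin{cases}
\kappa_e & \text{if $e$ is inner,}\\
1-\sum_{c\ni u}g_c/m(u) & \text{if $e\cap X=\{u\}$,}\\
z^*(e)/z(e) & \text{if $e\cap X=\emptyset$.}
\end{cases}
\]
Let $\delta=C_1k\sigma$ for a large constant $C_1$. A surviving edge is
\emph{erratic} if $|F_e-1|>\delta$, and \emph{steady} otherwise. A steady edge is
\emph{heavy} if $z^*(e)>\lambda_{t+1}$. Set the weights of erratic and heavy edges
to zero. Then divide the weight of each edge and walk by the larger of the loads at
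its two ends, if that load exceeds $1$.

\medskip

A phase takes $k^{O(1)}$ rounds. In the following lemmas, $z$ denotes the weights
at the start of the phase. Let $Z$ be the sum of $|z^*(e)|$ over erratic and heavy
edges, and let
\[
\xi=\sum_cg_c\sum_{p\text{ not bad}}\pi_c(p)\,\partial\bigl(\chi(p)-f_p\bigr).
\]

\begin{lemma}\label{lem:valid}
The state after phase $t$ is valid at time $t+1$. The phase increases the total
slack by at most $3(\norm{\xi}+2Z)$.
\end{lemma}

\begin{proof}
We have $|w'(e)-w(e)|\le8B(e)$. The difference can be nonzero only if $z_1(e)>0$,
and then $w(e)=32B(e)$. Hence
\begin{equation}\label{eq:deposit}
0\le w'(e)\le2w(e).
\end{equation}
Adding the vectors of the inserted walks to $z^*$ gives
$z-\sum_cg_c\sum_{p\text{ not bad}}\pi_c(p)(\chi(p)-f_p)$. So Step~4 changes the
loads by $-\xi$, which vanishes on $X$. Equation~\eqref{eq:zstar} also gives
$\partial z^*=h$ on $X$. Thus $r(u)\le1-h(u)\le1/8$ for $u\in X$ after Step~4.

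Let $c=uv\in M'$. Then $z^*(c)=\alpha_c$, and $z^*$ vanishes on the other inner
edges meeting $c$. The remaining weight at $v$ is $h(v)-\alpha_c=1-h(u)$, and so
\begin{equation}\label{eq:star}
z^*(va)=(1-h(u))\,s_v(a)\qquad\text{for }a\notin X.
\end{equation}
Step~5 removes this amount from the load of $a$ and gives back $r(u)s_v(a)$. In
other words, it distributes the slack of $u$ according to $s_v$. This preserves
the total slack and increases no load.

Zeroing edges in Step~6 changes the loads by at most $2Z$ in total. At that point
the total slack has grown by at most $\norm{\xi}+2Z$, and the loads exceed $1$ by
at most $\norm{\xi}+2Z$ in total. The final division restores the load constraints
and adds at most twice this excess to the total slack.

It remains to check the walks. Their lengths grow by at most $4$, and the usage of
old matching edges does not grow. If $c=uv\in M'$ then $z_1(c)>0$, so
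$32B(c)<z(c)$. The bad links with center $c$ therefore have $\omega$-weight less
than $1/32$ and $\pi_c$-measure less than $1/4$. The usage of $c$ is at most
$1/4+r(u)+r(v)\le1/2$.
\end{proof}

\begin{lemma}\label{lem:erratic}
For every edge $e$, conditioned on the state at the start of the phase,
\[
\E\bigl[(1+|F_e-1|)\,\one[e\text{ is erratic}]\bigr]=O(2^{-k}).
\]
\end{lemma}

\begin{proof}
Condition on $X$. Inner edges are never erratic. We claim that for any other edge
$e$, whenever $e$ survives, $|F_e-1|\le O(k\sigma)+Y$, where $Y$ is a sum of
independent variables in $[0,O(\sigma)]$ with $\E Y=O(k\sigma)$. For large $C_1$,
the Chernoff bound then gives $\Pr[Y\ge j\delta/2]\le2^{-jk}$ for all $j\ge1$,
which proves the lemma.

Suppose $e\cap X=\{u\}$ and $e$ survives. For an inner edge $uv$ we have
$|g_{uv}|\le z(uv)$, and $|g_{uv}|\le3\sigma z(uv)$ unless a marked edge contains
$v$. Hence
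\[
|F_e-1|\le6\sigma+\sum_{c'\text{ marked}}2\sum_{v\in c'}z(uv).
\]
Each term of the outer sum is at most $4\lambda\le\sigma$, and the sum has mean at
most $2\sigma$.

Suppose $e\cap X=\emptyset$. Since $\pi_c\le8\omega$ and the conditioning in
Step~4 costs a factor of at most $4$, we have
$|F_e-1|\le32\sum_c|g_c|L_c(e)/z(e)$. Moreover
\[
|g_c|\le3\sigma z(c)+\one[c\text{ marked}]
+z(c)\cdot\#\{\text{marked edges meeting }c\}.
\]
By Theorem~\ref{thm:detours}(\ref{d:load}), the first term contributes
$O(k\sigma)$. A marked edge $c'$ contributes
\[
\frac{32}{z(e)}\Bigl(L_{c'}(e)+\sum_{c\text{ meeting }c'}z(c)L_c(e)\Bigr)
=O(k/Q)=O(\sigma).
\]
The mean of the total contribution of the marked edges is at most
$96\sigma\sum_cz(c)L_c(e)/z(e)=O(k\sigma)$.
\end{proof}

Put $\rho'=(1-9\theta)\rho$. If both endpoints of $e$ are eligible, then by
Markov's inequality $e$ is inner with probability at least
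$\theta^2(1-8(\theta+\lambda))$. Consequently
\begin{equation}\label{eq:rate}
\E\bigl[\sigma\iota_e\one[e\text{ is inner}]\bigr]\ge\rho'.
\end{equation}
The next lemma shows that edge weights grow at rate essentially $\rho$, which is
also the rate at which vertices are matched.

\begin{lemma}\label{lem:heavy}
In every phase, $\E Z=O(2^{-k}dn)$, where the expectation is over the whole
execution.
\end{lemma}

\begin{proof}
Condition on the state at the start of the phase, and fix $e=uv$. If $e$ is inner,
then $\E[F_e\one[e\text{ survives}]\mid X]=1-\sigma\alpha_e\iota_e$. Otherwise
this expectation is at most $1$, because $\E[F_e\mid X]=1$ and,
by~\eqref{eq:star}, $F_e\ge0$ when $e$ does not survive. An eligible vertex $u$ is
covered by $M'$ with probability at most $\rho h(u)$, and other vertices are never
covered. If $u$ and $v$ are both eligible, \eqref{eq:rate} gives
\[
\E\bigl[(F_e-1)\one[e\text{ survives}]\bigr]
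\le\rho(h(u)+h(v))-\rho'\alpha_e\le(1+9\theta)\rho.
\]
If at most one is eligible, the left side is at most $\rho$.

Let $K=k^2$. For $|x|\le\delta\le1/K$ we have $(1+x)^K\le1+Kx+K^2\delta^2$. By
Lemma~\ref{lem:erratic},
\[
\E\bigl[F_e^K\one[e\text{ is steady}]\bigr]
\le1+K(1+9\theta)\rho+O(K2^{-k})+K^2\delta^2\le\exp\bigl(K\rho+O(k^{-20})\bigr).
\]
A steady edge has $0\le z^*(e)\le F_ez(e)$, Step~6 does not increase its weight,
and all other edges end the phase with weight zero. Multiplying over at most
$k^{20}$ phases, we find that in phase $t$, unconditionally,
\[
\E\bigl[z^*(e)^K\one[e\text{ is steady}]\bigr]
=O\bigl((e^{\rho(t+1)}/d)^K\bigr)=O\bigl(2^{-k}\lambda_{t+1}^K\bigr).
\]
Therefore $\E[z^*(e)\one[e\text{ is heavy}]]=O(2^{-k})$. Lemma~\ref{lem:erratic}
gives the same bound for erratic edges, and we sum over $e\in E$.
\end{proof}

\begin{lemma}\label{lem:xi}
In every phase, $\E\norm{\xi}=O(2^{-k/2}d^3n)$.
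\end{lemma}

\begin{proof}
If $p=(a,u,v,b)$ is blocked, then
$\sum_{x\in X_0\setminus\{a,b\}}\mu_p(D\text{ visits }x)>1/4$. The terms are
independent and at most $3/Q$, by Theorem~\ref{thm:detours}(\ref{d:visit}), and
the sum has mean at most $(6k+2)\theta\le1/24$. So $p$ is blocked with probability
at most $2^{-Q/12}$. As $\pi_c\le8\omega$ and $|g_c|\le1$, blocked links
contribute $O(2^{-k}dn)$ to $\E\norm{\xi}$.

The rest of $\xi$ is $\sum_cg_c\ell_c$, where the vector $\ell_c\ge0$ counts loose
ends and is determined by $X$. We have $\norm{\ell_c}\le2$, and
$\norm{\ell_c}_\infty\le8\cdot2^{-k}$ by
Theorem~\ref{thm:detours}(\ref{d:loose}). Hence
$\norm{\ell_c}_2^2\le16\cdot2^{-k}$. Given $X$, the variable $g_c$ has mean zero
and depends only on the marks within distance $2$ of $c$ in the line graph. It is
thus uncorrelated with all but $O(d^4)$ of the other $g_{c'}$. It follows that
$\E\norm{\sum_cg_c\ell_c}_2^2=O(2^{-k}d^5n)$, and Cauchy--Schwarz finishes the
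proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nibble}]
By Lemmas~\ref{lem:valid}, \ref{lem:heavy} and~\ref{lem:xi}, the state is always
valid and the expected total slack never exceeds
$O(k^{20}2^{-k/2}d^3n)\le2^{-k/4}n\le n/d$.

Let $U_t$ be the free set at the start of phase $t$. Let $I_t$ be $2\norm{w}$ plus
the weight of the links inserted in that phase. By~\eqref{eq:deposit}, the phase
increases $\norm{\R}$ by at most $I_t$. Since $\Pr[c\in M']\le z(c)$,
Theorem~\ref{thm:detours}(\ref{d:bad}) gives
$\E I_t=O(k^{31}\lambda_t\E|U_t|)$.

Assume inductively that $\lambda_s\E|U_s|\le2n/d$ for all $s\le t$, as is true for
$t=0$. Then
\begin{equation}\label{eq:inserted}
\E[I_0+\cdots+I_t]=O(k^{51}n/d).
\end{equation}
The quantity $\Delta_s=\sum_{u\in U_s}(1-h(u))$ equals the total slack plus
$2\norm{\R}+2\norm{w}$, so $\E\Delta_s=O(k^{51}n/d)$ for $s\le t$. At most
$8\Delta_s$ vertices are ineligible, and their $h$-values sum to at most
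$7\Delta_s$. Twice the $z_1$-weight of the edges between eligible vertices is
therefore at least $|U_s|-15\Delta_s$. By~\eqref{eq:rate},
\[
\E|U_{s+1}|\le(1-\rho')\E|U_s|+15\rho'\,\E\Delta_s.
\]
Unrolling this recurrence and using $\rho t^*\le k$, we obtain
\[
\lambda_{t+1}\E|U_{t+1}|
\le e^{1/k+9\theta k}\,\frac nd+O\Bigl(k^{51}\lambda_{t+1}\frac nd\Bigr)
=(1+O(1/k))\,\frac nd.
\]
This completes the induction.
\end{proof}

\section{Bipartite Graphs}\label{sect:bipartite}

\begin{theorem}\label{thm:bipartite}
For every $d\ge2$ and $\eps\in(0,1/2)$ there is an algorithm for $d$-regular
bipartite graphs that takes $(1+1/(\eps d))\polylog(1/\eps)$ rounds and leaves at
most $\eps n$ vertices unmatched in expectation.
\end{theorem}

We round the fractional matching~\eqref{eq:y} one bit at a time along alternating
trails, as in~\cite{Fis20,AKO18}. What matters here is that the loss is
proportional to $\norm{y-M}$ rather than to $\norm{y}$.

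\begin{lemma}\label{lem:round}
Let $G$ be bipartite, $y$ a fractional matching, $M$ a matching, and $T\ge k$ an
integer. In $O(k^2T)$ rounds one can compute a matching $N$ with
\[
\E\defi(N)\le\defi(y)+O\bigl(k\norm{y-M}/T+k2^{-k}dn\bigr).
\]
\end{lemma}

\begin{proof}
Round $y$ down to multiples of $2^{-k}$, which changes it by at most $2^{-k}dn$.
Then do the following for $i=k,k-1,\ldots,1$. Call $e$ \emph{odd} if $y(e)$ is an
odd multiple of $2^{-i}$. There are at most $2^i\norm{y-M}$ odd edges. Each vertex
pairs up its odd edges, leaving at most one unpaired. This partitions the odd edges
into open and closed trails, and the closed ones have even length because $G$ is
bipartite.

Cut each odd edge independently with probability $1/T$, and call the maximal uncut
subtrails \emph{pieces}. Also cut all edges of pieces longer than $2kT$. An edge
lies in such a piece only if the next $kT$ edges on one of its two sides are uncut.
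So it is cut with probability at most $q=1/T+2e^{-k}$ overall. Subtract $2^{-i}$
from each cut edge. Along each remaining piece, alternately add and subtract
$2^{-i}$, with a uniformly random initial sign.

Now $y$ is a multiple of $2^{1-i}$. The sum of two paired edges has not increased.
A vertex with an unpaired edge had $\partial y\le1-2^{-i}$, by parity. So $y$ is
still a fractional matching. Both $\norm{y}$ and $\norm{y-M}$ are affine functions
on $[0,1]^E$, so only the cut edges change their expectations, each by at most
$q\norm{y-M}$. As $q\le2/k$, the value $\E\norm{y-M}$ grows by only a constant
factor over all $k$ levels, and the bound follows. Each level takes $O(kT)$ rounds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bipartite}]
If $d>(2/\eps)^{10^5}$, then~\cite[Theorem 1.2]{KPSW25} gives a
$(1+\eps/2)$-approximate maximum matching in $O(\log(1/\eps))$ rounds with
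probability at least $1-1/n$. This suffices, since $G$ has a perfect matching and
$n>2/\eps$.

Otherwise take an even $k=\Theta(\log(d/\eps))=O(\log(1/\eps))$, large enough that
$2^{-k/4}\le\eps/4$. Apply Theorem~\ref{thm:nibble} and then Lemma~\ref{lem:round}
with $T=k+\lceil k^{102}/(\eps d)\rceil$. The expected deficiency is at most
\[
2^{-k/4}n+O\bigl(k^{101}n/(dT)+k2^{-k}dn\bigr)\le\eps n,
\]
and the number of rounds is $(1+1/(\eps d))k^{O(1)}$.
\end{proof}

For $\eps=O(1/d)$, every randomized algorithm that finds a $(1+\eps)$-approximate
maximum matching on $d$-regular bipartite graphs needs $\Omega(1/(\eps d))$
rounds~\cite[Theorem 1.3]{KPSW25}. Together with Theorem~\ref{thm:bipartite} and
its high probability version in Appendix~\ref{sect:whp}, this gives the following.

\begin{corollary}
The randomized locality of $(1-\eps)$-approximate maximum matching on $d$-regular
bipartite graphs is $1+1/(\eps d)$, up to a factor of $\polylog(1/\eps)$.
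\end{corollary}

\section{Nonbipartite Graphs}\label{sect:nonbipartite}

Theorem~\ref{thm:bipartite} does not extend to all regular graphs. We prove the
following in Appendix~\ref{sect:lower}.

\begin{theorem}\label{thm:lower}
For every $d\ge3$ and $T\ge0$ there are arbitrarily large $d$-regular graphs with
perfect matchings on which every $T$-round randomized algorithm has error at least
$1/(d+O(T+1))$.
\end{theorem}

For $T=o(d)$ this bound is $(1-o(1))/d$. The rest of the section shows that it is
attained after only $\polylog d$ rounds.

\begin{theorem}\label{thm:general}
There is an algorithm for $d$-regular graphs that takes $\polylog d$ rounds and
leaves at most $(1+O(1/\log d))\,n/d$ vertices unmatched in expectation.
\end{theorem}

Let $k$ be the least even integer that is at least $C_0\log_2d$. The theorem is
trivial for bounded $d$, so we may assume $t^*>0$. Run the nibble, and write
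$\lambda=\lambda_{t^*}\le2k^{-80}$. We will show that there is a large matching
close to $M$, and then find a comparable one by local search. The obstacles to its
existence are odd sets of vertices, so we first show that the reserve does not
concentrate on small sets.

Say that a walk \emph{degenerates} in Step~5 if its two ends are joined by an edge
of $M'$, or if its two ends coincide after the extension. It and all its later
extensions are then \emph{degenerate}. Walks are inserted with distinct ends, since
$\pi_c(a,a)=0$. By induction, a nondegenerate walk has distinct ends and contains
each edge of $M$ at most once in an even position.

\begin{lemma}\label{lem:spread}
In the final state, the degenerate walks have expected weight $O(k^{-9}n/d)$. For
any $x\ne x'$, the walks with ends $x$ and $x'$ have weight $O(k^{20}\lambda)$.
\end{lemma}

\begin{proof}
Two given vertices are joined by an edge of $M'$ with probability at most
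$\lambda$. The weight of every walk that can be extended in a phase is bounded
before $M'$ is drawn; for new one-edge walks this is~\eqref{eq:deposit}. An
extension makes distinct ends coincide with probability at most $2\lambda$. So the
expected weight that degenerates in phase $t$ is at most
$3\lambda\,\E[I_0+\cdots+I_t]$. By~\eqref{eq:inserted}, the sum over all phases is
$O(k^{71}\lambda n/d)$.

For the second claim, we check that each phase adds $O(\lambda)$ weight between
$x$ and $x'$. Note that $\sum_{u\in X}s_u(x)\le2$ for every $x$. The one-edge walk
$xx'$ adds at most $2\lambda$. The new links add at most
$4\lambda\sum_us_u(x)\le8\lambda$. The walk ends that lie at $x$ after Step~4, or
arrive there in Step~5, have total weight $O(1)$. If the other end of such a walk
is extended, it independently lands on $x'$ with probability at most $2\lambda$.
The same holds with $x$ and $x'$ exchanged.
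\end{proof}

Edmonds~\cite{Edm65} proved that a fractional matching is a convex combination of
matchings if and only if it puts weight at most $(|S|-1)/2$ inside every vertex set
$S$ of odd size. It is a well-known consequence that a fractional matching with
small entries is nearly such a combination. We need a version that accounts for the
reserve.

\begin{lemma}\label{lem:polytope}
The final state determines a convex combination of matchings $y'$ with
\[
\E\defi(y')\le(1+O(1/k))\,n/d\qquad\text{and}\qquad
\E\norm{y'-M}=O(k^{100}n/d).
\]
\end{lemma}

\begin{proof}
Discard the degenerate walks, and regard each edge $e$ of $G[U]$ as a further walk
of weight $z(e)$. Let $\phi(xx')$ be the weight of the walks with ends $x$ and
$x'$. Divide each of their weights by $1+\phi(xx')$, so that their total becomes
$\phi'=\phi/(1+\phi)$. Let $y'=M+\sum_p\wt(p)\chi(p)$, using the new weights. This
is a fractional matching with $\norm{y'-M}\le(4t^*+1)|U|/2$.

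The division adds at most $2\sum_{\{x,x'\}}\phi(xx')^2$ to the total slack. Since
$z\le\lambda$ and $\norm{z}\le|U|/2$, Lemma~\ref{lem:spread} bounds this by
$\lambda|U|+O(k^{20}\lambda)\norm{\R}$. Both expectations now follow from
Theorem~\ref{thm:nibble} and Lemma~\ref{lem:spread}.

It remains to verify Edmonds' condition. Let $|S|$ be odd, let $S'=S\cap U$, and
let $\varsigma$ be the total slack of $S'$. If $y'_{\rm out}$ is the $y'$-weight of
the edges leaving $S$, the condition for $S$ reads
\begin{equation}\label{eq:odd}
\varsigma+y'_{\rm out}\ge1.
\end{equation}
Let $C$ be the weighted number of times that walks cross between $S$ and its
complement. Suppose $|S'|=j+1\ge1$. Each $x\in S'$ has $\sum_{x'}\phi(xx')\le1$,
so by concavity $\sum_{x'\in S'}\phi'(xx')\le j/(j+1)$. Thus the walks with both
ends in $S'$ contribute at most $j$ to the total load of $S'$. A walk with exactly
one end in $S'$ crosses at least once. Hence
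\begin{equation}\label{eq:cross}
\varsigma+C\ge1\qquad\text{whenever }S'\ne\emptyset.
\end{equation}
We distinguish cases according to the number of edges of $M$ that leave $S$.
\begin{description}
\item[None.] Then $|S'|$ is odd and $y'_{\rm out}=C$, so \eqref{eq:cross}
gives~\eqref{eq:odd}.
\item[Two or more.] Each has $y'$-weight at least $1/2$, because its usage is at
most $1/2$.
\item[Exactly one.] Let $\beta\le1/2$ be its usage. Then
$y'_{\rm out}=1+C-2\beta$. If $S'\ne\emptyset$, then \eqref{eq:cross}
gives~\eqref{eq:odd}. If $S'=\emptyset$, every walk crosses an even number of
times and has this edge in an even position at most once. Hence $C\ge2\beta$, and
\eqref{eq:odd} holds again.\qedhere
\end{description}
\end{proof}

The last ingredient is local search with short weighted augmentations~\cite{PS04},
which we select by rounding a fractional packing as in~\cite{KPSW25}. A small
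penalty keeps the search near $M$. As a result the additive error scales with the
distance from $M$, and not with $n$.

\begin{lemma}\label{lem:search}
Let $M$ be a matching with free set $U$, and let $\Lambda\ge2$ be an integer. In
$(\Lambda\log d)^{O(1)}$ rounds one can compute a matching $N$ such that, for every
matching $M^*$,
\[
\E|N|\ge|M^*|-O\bigl((\norm{M^*-M}+|U|)/\Lambda\bigr).
\]
\end{lemma}

\begin{proof}
Let $\val(N)=|N|-|M\setminus N|/\Lambda$ and $L=\Lambda^2$. A \emph{swap} is an
alternating path or cycle on at most $5L$ vertices whose symmetric difference with
$N$ is a matching of larger value. It gains at least $1/\Lambda$. Start with $N=M$
and repeat the following. Apply Lemma~\ref{lem:doubling} to the swaps, with unit
capacities on vertices. Sample each swap independently with probability $1/(10L)$
times its weight. Perform those sampled swaps that share no vertex with another
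sampled swap. An iteration takes $O(L^2\log d)$ rounds, and a sampled swap is
performed with probability at least $1/2$.

We always have $\val(N)\ge|M|$ and $|N|\le|M|+|U|/2$. Hence
$|M\setminus N|\le\Lambda|U|/2$ and $\norm{N-M}\le2\Lambda|U|$. So
$\norm{N-M^*}\le\Phi$, where $\Phi=\norm{M^*-M}+2\Lambda|U|$. Define the
\emph{gap} to be $g=\val(M^*)-2\Phi/L-\val(N)$.

In each component of the symmetric difference of $N$ and $M^*$, delete every $L$th
edge of $M^*$. This lowers $\val(M^*)$ by at most $2\Phi/L$ and leaves components
of at most $4L$ edges. Their gains sum to at least $g$, and each gain is at most
$8L$. So there are at least $g/(8L)$ vertex-disjoint swaps. Each contains a
saturated vertex, so the packing has weight at least $g/(80L^2)$. The expected gain
of the iteration is thus at least $g/(1600\Lambda^7)$; this is trivially true when
$g\le0$.

Initially $g\le|U|/2$. After $O(\Lambda^8)$ iterations $\E g\le|U|/\Lambda$, and
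the lemma follows from $|N|\ge\val(N)$ and
$\val(M^*)\ge|M^*|-\norm{M^*-M}/\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Run the nibble, followed by Lemma~\ref{lem:search} with $\Lambda=k^{101}$. Given
the final state of the nibble, average the guarantee of Lemma~\ref{lem:search} over
a random matching $M^*$ with mean $y'$. The mean of $|M^*|$ is $\norm{y'}$ and the
mean of $\norm{M^*-M}$ is $\norm{y'-M}$. By Lemma~\ref{lem:polytope},
\[
\E\defi(N)\le\E\defi(y')+O\bigl(k^{100}n/(d\Lambda)\bigr)
\le(1+O(1/k))\,n/d.\qedhere
\]
\end{proof}

\begin{corollary}
Fix $\gamma\in(0,1)$ and let $d$ be sufficiently large. On $d$-regular graphs,
error $(1+\gamma)/d$ can be achieved in $\polylog d$ rounds, while any error
$\eps\le(1-\gamma)/d$ requires $\Omega(\gamma/\eps)$ rounds.
\end{corollary}

\begin{proof}
The first claim is Theorem~\ref{thm:general}. For the second,
Theorem~\ref{thm:lower} gives $T+1=\Omega(1/\eps-d)$, and
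$1/\eps-d\ge\gamma/\eps$.
\end{proof}

\begin{thebibliography}{CGP{\etalchar{+}}18}
\providecommand{\etalchar}[1]{$^{#1}$}

\bibitem[AKO18]{AKO18}
M.~Ahmadi, F.~Kuhn, and R.~Oshman.
Distributed approximate maximum matching in the CONGEST model.
In \emph{DISC}, 2018.

\bibitem[BBN26]{BBN26}
Y.~Bourreau, S.~Brandt, and A.~Narayanan.
Fast distributed $(\Delta+1)$-edge coloring in bipartite graphs.
arXiv:2610.22690, 2026.

\bibitem[BKS19]{BKS19}
R.~Ben-Basat, K.~Kawarabayashi, and G.~Schwartzman.
Parameterized distributed algorithms. In \emph{DISC}, 2019.

\bibitem[CGP+18]{CGPSSW18}
T.~Chu, Y.~Gao, R.~Peng, S.~Sachdeva, S.~Sawlani, and J.~Wang.
Graph sparsification, spectral sketches, and faster resistance computation, via
short cycle decompositions. In \emph{FOCS}, 2018.

\bibitem[Dav26]{Dav26}
P.~Davies-Peck.
Distributed approximate maximum matching and minimum vertex cover via generalized
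graph decomposition. arXiv:2605.13264, 2026.

\bibitem[DHP26]{DHP26}
V.~Dani, T.~P. Hayes, and S.~Pettie.
Maximum matching on regular nonbipartite graphs. arXiv:2609.14126, 2026.

\bibitem[Edm65]{Edm65}
J.~Edmonds.
Maximum matching and a polyhedron with 0,1-vertices.
\emph{J. Res. Nat. Bur. Standards}, 69B:125--130, 1965.

\bibitem[FGK17]{FGK17}
M.~Fischer, M.~Ghaffari, and F.~Kuhn.
Deterministic distributed edge-coloring via hypergraph maximal matching.
In \emph{FOCS}, 2017.

\bibitem[Fis20]{Fis20}
M.~Fischer.
Improved deterministic distributed matching via rounding.
\emph{Distributed Computing}, 33, 2020.

\bibitem[GHK18]{GHK18}
M.~Ghaffari, D.~G. Harris, and F.~Kuhn.
On derandomizing local distributed algorithms. In \emph{FOCS}, 2018.

\bibitem[Har19]{Har19}
D.~G. Harris.
Distributed local approximation algorithms for maximum matching in graphs and
hypergraphs. In \emph{FOCS}, 2019.

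\bibitem[Jan20]{Jan20}
O.~Janzer.
Rainbow Tur\'an number of even cycles, repeated patterns and blow-ups of cycles.
arXiv:2006.01062, 2020.

\bibitem[JS24]{JS24}
O.~Janzer and B.~Sudakov.
On the Tur\'an number of the hypercube. \emph{Forum of Mathematics, Sigma}, 2024.

\bibitem[KLLT24]{KLLT24}
J.~Kim, J.~Lee, H.~Liu, and T.~Tran.
Rainbow cycles in properly edge-colored graphs. \emph{Combinatorica}, 2024.

\bibitem[KMW16]{KMW16}
F.~Kuhn, T.~Moscibroda, and R.~Wattenhofer.
Local computation: Lower and upper bounds. \emph{J. ACM}, 63(2), 2016.

\bibitem[KPSW25]{KPSW25}
S.~Khoury, M.~Purohit, A.~Schild, and J.~Wang.
On the randomized locality of matching problems in regular graphs.
arXiv:2510.19151, 2025.

\bibitem[KS25]{KS25}
S.~Khoury and A.~Schild.
Round elimination via self-reduction: Closing gaps for distributed maximal
matching. arXiv:2505.15654, 2025.

\bibitem[Lin92]{Lin92}
N.~Linial.
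Locality in distributed graph algorithms.
\emph{SIAM J. Comput.}, 21(1):193--201, 1992.

\bibitem[PS04]{PS04}
S.~Pettie and P.~Sanders.
A simpler linear time $2/3-\eps$ approximation for maximum weight matching.
\emph{Inform. Process. Lett.}, 91(6):271--276, 2004.

\bibitem[PY19]{PY19}
M.~Parter and E.~Yogev.
Low congestion cycle covers and their applications. In \emph{SODA}, 2019.

\bibitem[RG20]{RG20}
V.~Rozho\v{n} and M.~Ghaffari.
Polylogarithmic-time deterministic network decomposition and distributed
derandomization. In \emph{STOC}, 2020.

\bibitem[R\"od85]{Rod85}
V.~R\"odl.
On a packing and covering problem. \emph{European J. Combin.}, 6(1):69--78, 1985.

\end{thebibliography}

\appendix

\section{Proof of Theorem~\ref{thm:lower}}\label{sect:lower}

The proof is an indistinguishability argument, like those
of~\cite{BKS19,KPSW25}. The graph is a chain of bipartite blocks closed off by odd
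``balloons.'' Dani, Hayes, and Pettie~\cite{DHP26} used graphs of this kind to
force long augmenting paths in regular graphs. Here the balloons force many
matching edges across the middle of the chain, where they cannot be seen.

\paragraph{The chain.}
Let $\ell=T+2$. For $i\in[2\ell]$ let $A_i=\{a_{i,j}\}_{j\in[d]}$ and
$B_i=\{b_{i,j}\}_{j\in[d]}$. Join $a_{i,j}$ to $b_{i,j'}$ whenever $j\ne j'$, and
join $b_{i,j}$ to $a_{i+1,j}$. The vertices of $A_1$ and $B_{2\ell}$ have degree
$d-1$, and all others have degree $d$. The $d$ edges between $B_\ell$ and
$A_{\ell+1}$ are the \emph{middle edges}.

\paragraph{Balloons.}
For even $d$, a balloon is $K_{d+1}$ minus an edge. For odd $d$, it is $K_{d+2}$
minus a two-edge path and minus a perfect matching on the other $d-1$ vertices. Its
\emph{ports} are its vertices of degree $d-1$, of which there are two or one,
respectively. All its other vertices have degree $d$. A balloon has odd order.
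Deleting one port leaves a graph of even order whose minimum degree is at least
half its order, and which therefore has a perfect matching. Let $q=d/2$ for even
$d$ and $q=d$ for odd $d$, so that $q\ge2$ and $q$ balloons have $d$ ports.

\paragraph{The graph.}
Form $G_0$ from a chain by adding one vertex adjacent to all of $A_1$ and one
adjacent to all of $B_{2\ell}$. Form $G_1$ from another chain by matching $A_1$ to
the ports of $q$ balloons, and matching $B_{2\ell}$ in the same pattern to the
ports of $q$ more. Let $G$ be the disjoint union of $G_0$ and $G_1$. It is
$d$-regular, and
\[
n\le8d\ell+2+2q(d+2)\le2q(d+8\ell+3).
\]
To see that $G$ has a perfect matching, choose $J\subseteq[d]$ consisting of one
index for $G_0$, and of one port index per balloon for $G_1$. For $j\in J$, match
$a_{1,j}$ and $b_{2\ell,j}$ out of the chain and take all edges
$b_{i,j}a_{i+1,j}$. The rest of each block has a perfect matching because
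$d-|J|\ne1$, and so does the rest of each balloon.

\paragraph{Counting free vertices.}
Take any matching. In one of the chains, suppose it contains $f$ middle edges and
$j$ edges that leave the chain from $A_1$. The left half of the chain is bipartite
with sides of equal size, so it has at least $|j-f|$ free vertices. In $G_0$ we
have $j\le1$, which gives at least $f-1$ free vertices. In $G_1$, at least $q-j$
balloons on the left have no matching edge leaving them, and each of these contains
a free vertex. This gives at least $q-f$ free vertices in all. The right halves are
symmetric. So if $f_0$ and $f_1$ are the values of $f$ in $G_0$ and $G_1$, the
number of free vertices is at least
\[
2(f_0-1)+2(q-f_1).
\]

Assign identifiers and port numbers uniformly at random. The $T$-round view from a
middle edge has the same distribution in $G_0$ as in $G_1$, so $\E f_0=\E f_1$. For
some assignment, the expected fraction of free vertices is therefore at least
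\[
\frac{2(q-1)}{2q(d+8\ell+3)}\ge\frac1{(1+4/d)(d+8\ell+3)}=\frac1{d+O(T+1)}.
\]
The same argument applies to any number of disjoint copies of $G$.\qed

\section{High Probability and Deterministic Bounds}\label{sect:whp}

In this section the vertices know $n$, and identifiers have $O(\log n)$ bits.

\begin{theorem}
The bounds on the number of unmatched vertices in Theorems~\ref{thm:bipartite}
and~\ref{thm:general} can be achieved
\begin{enumerate}
\item deterministically, in $(1+1/(\eps d))\polylog(n/\eps)$ and $\polylog n$
rounds, respectively;
\item with probability $1-n^{-c}$ for any fixed $c$, in
$(1+1/(\eps d))\polylog(1/\eps)$ and $\polylog d$ rounds, respectively.
\end{enumerate}
\end{theorem}

\begin{proof}
For the first part we use the method of~\cite{GHK18}. Suppose the randomized
algorithm takes $R$ rounds. By~\cite{RG20}, in $R\polylog n$ rounds one can
deterministically partition $V$ into clusters of weak diameter $R\polylog n$, with
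$O(\log n)$ colors, so that clusters of the same color are more than $2R$ apart.
Process the colors in turn. Each cluster fixes its random bits so as not to
increase the conditional expectation of the number of free vertices. No vertex is
affected by two clusters of the same color, so these clusters can act in parallel.
In the bipartite case we apply this to the nibble followed by
Lemma~\ref{lem:round}, with $k=\Theta(\log(d/\eps))$.

For the second part, set $\eps=d^{-2}$ in the case of Theorem~\ref{thm:general}.
In the case of Theorem~\ref{thm:bipartite}, we may assume
$d\le(2/\eps)^{10^5}$, since the algorithm of~\cite{KPSW25} already succeeds with
high probability. Let $R=k^{O(1)}$, with $R\ge k$, bound the number of rounds spent
outside Lemma~\ref{lem:round}. If $n\le(d/\eps)^{10R}$, then $\log n=k^{O(1)}$ and
we use the first part.

Otherwise we run the randomized algorithm. After these $R$ rounds, the deficiency
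and $\norm{y-M}$ are sums of $n$ terms in $[0,1]$, and the random bits of one
vertex affect at most $d^{R+2}$ terms. By the bounded differences inequality, with
high probability both sums are within $O(d^{R+2}\sqrt{n\log n})=O(\eps n/d)$ of
their means. This handles Theorem~\ref{thm:general}.

In each level of Lemma~\ref{lem:round}, let every edge draw a cut bit and a sign,
and let each piece use the sign of its edge with the least identifier. One edge
then affects $O(kT)$ edges, where $T\le k^{O(1)}/\eps$. So with high probability,
at every level, $\norm{y}$ and $\norm{y-M}$ are within
$O(kT\sqrt{dn\log n})=O(\eps n/(kd))$ of their conditional means. These deviations
add $O(\eps n/d)$ to the bound of Lemma~\ref{lem:round}. Running the algorithm with
$\eps$ reduced by a constant factor completes the proof.
\end{proof}

\end{document}
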